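\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Sharp volume estimates and the exact Hausdorff gauge\\ in Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large and how small a metric ball in $\gamma$-Liouville quantum gravity (LQG) can be, for every $\gamma\in(0,2)$. Ang, Falconet and Sun (2020) proved that the volume $V$ of the unit ball has moments of all orders, and that balls of radius $s$ have volume $s^{d_\gamma+o(1)}$, where $d_\gamma$ is the dimension of LQG. We prove that $-\log\P[V\ge t]$ is of order $t$ as $t\to\infty$, and that $-\log\P[V\le\eps]$ is of order $\eps^{-1/(d_\gamma-1)}$ as $\eps\to0$. In a bounded open set, the largest and smallest volumes of balls of radius $s$ are of order $s^{d_\gamma}\log(1/s)$ and $s^{d_\gamma}(\log(1/s))^{1-d_\gamma}$. Finally, the LQG measure is a constant multiple of the Hausdorff measure with gauge $s^{d_\gamma}\log\log(1/s)$. This extends to all $\gamma$ a theorem of Le Gall on the Brownian sphere.
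\end{abstract}

\tableofcontents

\section{Introduction}

Liouville quantum gravity (LQG) is a family of random surfaces, indexed by $\gamma\in(0,2)$, which goes back to Polyakov \cite{Pol}. Given a Gaussian free field (GFF) $h$, one would like to equip the plane with the Riemannian metric $e^{\gamma h}(dx^2+dy^2)$. Although $h$ is only a distribution, both areas and distances can be defined. The area measure is the Gaussian multiplicative chaos \cite{Kah,DS}
\[
\mu_h=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma h_\eps(z)}\,dz ,
\]
where $h_\eps(z)$ denotes a circle average. The metric $D_h$ was constructed in \cite{DDDF,GM}. It induces the Euclidean topology and has Hausdorff dimension $d_\gamma>2$ \cite{GP}. Write $\cB_s(z;D_h)$ for the open $D_h$-ball of radius $s$ around $z$.

Ang, Falconet and Sun \cite[Theorem 1.1]{AFS} proved that $\mu_h(\cB_1(0;D_h))$ has finite moments of all positive and negative orders. They deduced that balls of radius $s$ have volume $s^{d_\gamma+o(1)}$, uniformly on compact sets, and that the Minkowski dimension is $d_\gamma$. We give a sharp form of each of these three statements. The main result concerns the tails.

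\begin{thm}\label{thm-tails}
Let $\gamma\in(0,2)$ and $\alpha<\frac\gamma2+\frac2\gamma$. Let $h$ be a whole-plane GFF with $h_1(0)=0$, and put $\Phi=h-\alpha\log|\cdot|$. There are constants $c,C>0$ such that for all $s\in(0,1]$ and $t\ge1$,
\begin{align}
e^{-Ct}&\le\P\big[\mu_\Phi(\cB_s(0;D_\Phi))\ge t\,s^{d_\gamma}\big]\le Ce^{-ct},\label{eq-up}\\
e^{-Ct}&\le\P\big[\mu_\Phi(\cB_s(0;D_\Phi))\le t^{1-d_\gamma}s^{d_\gamma}\big]\le Ce^{-ct}.\label{eq-low}
\end{align}
\end{thm}

In particular, the volume $V$ of the unit ball satisfies $\E[V^k]^{1/k}\asymp k$ and $\E[V^{-k}]^{1/k}\asymp k^{d_\gamma-1}$. For comparison, it is noted in \cite[Section 3]{AFS} that the method there gives $\E[V^k]\le Ck^{ck^2}$. The lower bound in \eqref{eq-up} comes from a negatively curved disk with $t$ pieces of unit size along its boundary. The lower bound in \eqref{eq-low} comes from a thin tube made of $t$ pieces of diameter $1/t$.

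Next we identify the extreme volumes.

\begin{thm}\label{thm-unif}
For each $\gamma\in(0,2)$ there are deterministic $c,C>0$ such that almost surely, for every nonempty bounded open set $U$ and all sufficiently small $s$,
\[
c\le\frac{\sup_{z\in U}\mu_h(\cB_s(z;D_h))}{s^{d_\gamma}\log(1/s)}\le C
\qquad\text{and}\qquad
c\le\frac{\inf_{z\in U}\mu_h(\cB_s(z;D_h))}{s^{d_\gamma}(\log(1/s))^{1-d_\gamma}}\le C .
\]
\end{thm}

Finally, we replace the dimension by an exact gauge.

\begin{thm}\label{thm-haus}
Let $\gamma\in(0,2)$, and let $\cH^\varphi$ be the Hausdorff measure of $(\C,D_h)$ with gauge $\varphi(s)=s^{d_\gamma}\log\log(1/s)$. There is a deterministic $\kappa\in(0,\infty)$ such that almost surely $\cH^\varphi(A)=\kappa\,\mu_h(A)$ for every Borel set $A$.
\end{thm}

We do not identify $\kappa$, and we do not prove that the exponential rates in Theorem~\ref{thm-tails} or the ratios in Theorem~\ref{thm-unif} converge.

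The closest earlier results concern $\gamma=\sqrt{8/3}$, where $d_\gamma=4$ and LQG is equivalent to Brownian geometry. For the Brownian sphere, Le Gall \cite{LG} proved factorial moment bounds for ball volumes and the analog of Theorem~\ref{thm-haus}. Andres, Kajino, Kavvadias and Miller \cite{AKKM} bounded all ball volumes between $s^4(\log(1/s))^{-a}$ and $s^4(\log(1/s))^{a}$ for some $a$; Theorem~\ref{thm-unif} gives the optimal powers $-3$ and $1$. These works use the exact Markovian structure of the Brownian sphere, which is not available for other $\gamma$. For general $\gamma$, Gwynne and Sung \cite{GS} recovered $\mu_h$ as the Minkowski content of $D_h$. For the Brownian tree, estimates like those of Theorem~\ref{thm-unif} are due to Duquesne and Wang \cite{DW}.

Our proof of the upper tail starts from the idea of \cite{AFS} of expanding the $k$th moment over hierarchical clusters of points and using annulus crossing distances to control each cluster. The new step is to cancel almost all of the logarithmic singularities by crossing distances of \emph{disjoint} annuli, so that each point costs only a constant. The lower tail is proved by a Peierls argument along a geodesic.

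\paragraph*{Paper outline.} Section~\ref{sec-prelim} collects background and two tools, a decoupling inequality and a counting lemma. Sections~\ref{sec-upper} and~\ref{sec-lower} bound the upper and lower tails in a scale-free form. Section~\ref{sec-fixed} proves Theorem~\ref{thm-tails}, including the matching constructions. Section~\ref{sec-app} proves Theorems~\ref{thm-unif} and~\ref{thm-haus}.

\section{Background and preliminaries}\label{sec-prelim}

\subsection{Notation}
Put $d=d_\gamma$, $Q=\frac\gamma2+\frac2\gamma$ and $\xi=\gamma/d$. The constants $c,C>0$ may change from line to line and depend only on $\gamma$ and $\alpha$ unless stated otherwise. Euclidean disks are written $B_r(z)$, with $B_r=B_r(0)$ and $\D=B_1$. Annuli are round. The \emph{crossing distance} of an annulus is the distance between its two boundary circles. For a metric $D$, the internal metric of an open set $U$ is $D^U$. We write $\|g\|_\nabla^2=\frac1{2\pi}\int|\nabla g|^2$.

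\subsection{The whole-plane Gaussian free field}
The standard facts below can be found in \cite{BP} and \cite[Section 2]{AFS}. The field $h$ has covariance $G(z,w)=\log(|z|_+|w|_+/|z-w|)$, where $|z|_+=\max(|z|,1)$. For fixed $z$ and $r$, the field $h(z+r\,\cdot)-h_r(z)$ has the law of $h$. The circle averages around $0$ are independent of $h-h_{|\cdot|}(0)$. If $\psi$ is a test function or a combination of circle measures, with total mass zero, then
\begin{equation}\label{eq-var}
\Var(\langle h,\psi\rangle)^{1/2}=\sup\{\langle g,\psi\rangle:\|g\|_\nabla\le1\}.
\end{equation}
On an open set that avoids $\partial\D$, the field is a zero-boundary GFF plus an independent harmonic function. On $\D$ this decomposition reads
\begin{equation}\label{eq-markov}
h|_\D=\mathring h+\fh,\qquad \fh(z)=\sum_{m\ge1}m^{-1/2}\,\mathrm{Re}(\zeta_mz^m),
\end{equation}
where the real and imaginary parts of the $\zeta_m$ are independent standard Gaussians.

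The following lemma is in the spirit of the checkerboard estimate of \cite{GRS}.

\begin{Lem}[Decoupling]\label{lem-dec}
Let $U_1,\dots,U_m$ be disjoint open annuli, each with ratio of radii at least $2$. If $F_i\ge0$ is determined by $h|_{U_i}$ modulo additive constant, then
\[
\E\prod_iF_i\le\prod_i\E[F_i^5]^{1/5}.
\]
In particular, given $m$ events determined in this way, each of probability at most $q$, the probability that at least half of them occur is at most $2^mq^{m/10}$.
\end{Lem}

\begin{proof}
We use the Gaussian Brascamp--Lieb inequality in the form of \cite[Theorem 1(i)]{CDP}. It states that if the covariance matrix of a centered Gaussian vector with blocks $X_1,\dots,X_m$ is at most $p$ times its block diagonal part, then $\E\prod f_i(X_i)\le\prod\|f_i(X_i)\|_p$ for all $f_i\ge0$. By truncation and martingale convergence, it is therefore enough to show that
\[
\Var\sum_i\langle h,\psi_i\rangle\le5\sum_iv_i^2,\qquad v_i^2:=\Var\langle h,\psi_i\rangle,
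\]
for mean-zero test functions $\psi_i$ supported in $U_i$.

Given a smooth $g$, extend $g|_{U_i}$ harmonically to the two complementary disks in the Riemann sphere, and call the result $g_i$. Expand in Fourier series in the angle. If the $j$th mode has coefficient $a_j$ on a boundary circle, its harmonic extension has energy $|j||a_j|^2$, while its energy in $U_i$ is at least $|j|\tanh(|j|\log2)|a_j|^2\ge\frac35|j||a_j|^2$. Hence $\|g_i\|_\nabla^2\le5\|g|_{U_i}\|_\nabla^2$. By \eqref{eq-var} and disjointness,
\[
\sum_i\langle g,\psi_i\rangle=\sum_i\langle g_i,\psi_i\rangle\le\sum_iv_i\|g_i\|_\nabla\le\Big(5\sum_iv_i^2\Big)^{1/2}\|g\|_\nabla .
\]
A second use of \eqref{eq-var} proves the variance bound. The last assertion follows by a union bound over subsets.
\end{proof}

\subsection{LQG measure and metric}
The measure $\mu_h$ has no atoms and charges every open set, and $D_h$ is a length metric. Both are local: $h|_U$ determines $\mu_h|_U$ and $D_h^U$. Adding a continuous function $f$ to the field multiplies the area element by $e^{\gamma f}$ and the length element by $e^{\xi f}$ (Weyl scaling). The map $w\mapsto z+rw$ carries the measure and metric of $h(z+r\,\cdot)+Q\log r$ to those of $h$. See \cite{DS,GM}.

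We use the Girsanov formula for chaos measures \cite{BP}. For $F\ge0$, with integrals over $k$-tuples of distinct points,
\begin{equation}\label{eq-palm}
\E\int F(h,\mathbf z)\,\mu_h^{\otimes k}(d\mathbf z)=\int\E F\Big(h+\gamma\sum_iG(z_i,\cdot),\mathbf z\Big)\prod_{i<j}e^{\gamma^2G(z_i,z_j)}\prod_i|z_i|_+^{\gamma^2}\,d\mathbf z .
\end{equation}
When $F$ involves distances, we read them from the internal metrics of a countable family of open sets that stay away from the $z_i$. On such sets the metric of the shifted field is given by Weyl scaling.

We need three estimates from \cite[Propositions 3.1, 3.9 and 3.18]{DFGPS}.
\begin{itemize}
\item[(E1)] The $D_h$-crossing distance of a fixed annulus has all negative moments.
\item[(E2)] If $U$ is open and $K\subset U$ is compact and connected, then the $D_h^U$-diameter of $K$ has finite moments of order $p<4d/\gamma^2$. In particular it has a second moment.
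\item[(E3)] There are $0<\chi_1<\chi_2$ such that for each compact $K$, with polynomially high probability as $\eps\to0$, we have $|u-v|^{\chi_2}\le D_h(u,v)\le|u-v|^{\chi_1}$ for all $u,v\in K$ with $|u-v|\le\eps$.
\end{itemize}

From now on $\Phi=h-\alpha\log|\cdot|$ with $\alpha<Q$. We write $\mu=\mu_\Phi$, $D=D_\Phi$ and $\cB_s=\cB_s(0;D)$. The metric $D$ is defined by Weyl scaling away from $0$ and extends continuously to $0$. Set
\[
X(z,r)=\Phi_r(z)+Q\log r,\qquad W_t=X(0,e^{-t}),\qquad\sigma(r)=D(0,\partial B_r).
\]
Then $W$ is a two-sided Brownian motion with drift $-(Q-\alpha)$. The field $\Phi^r:=\Phi(r\,\cdot)-\Phi_r(0)$ has the law of $\Phi$. Its distances and volumes become those of $\Phi$ after multiplication by $e^{\xi X(0,r)}$ and $e^{\gamma X(0,r)}$. For $r\le1$, the restriction $\Phi^r|_\D$ is independent of $(W_t)_{0\le t\le\log(1/r)}$.

\begin{Lem}\label{lem-basic}
There are $\chi,c,C>0$ such that $\E[\sigma(1)^c+\sigma(1/2)^{-c}]<\infty$, and such that for $\eps\in(0,1)$ each of the following events has probability at most $C\eps^c$:
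\begin{itemize}
\item[(i)] the $D^{B_{2\eps}}$-diameter of $\ol{B_\eps}$ exceeds $\eps^\chi$;
\item[(ii)] $\sigma(1/\eps)\le1$;
\item[(iii)] $D(u,v)>\eps^\chi$ for some $u,v\in\ol\D$ with $|u-v|\le\eps$.
\end{itemize}
\end{Lem}

\begin{proof}
Cover $\ol{B_\eps}\setminus\{0\}$ by closed dyadic annuli. The diameter in (i) is at most $\sum_{j\ge0}e^{\xi X(0,2^{-j}\eps)}\Delta_j$, where the $\Delta_j$ are identically distributed and square integrable by (E2). For small $p>0$ the $p$th moment of this sum is at most $C\eps^c$. This gives (i) and, with $\eps=1$, the moment of $\sigma(1)$. Similarly $\sigma(R)\ge e^{\xi X(0,R)}Y$, where $Y$ has a fixed law with all negative moments by (E1). This gives (ii) and the moment of $\sigma(1/2)$.

For (iii), (E3) shows that with probability $1-O(\eps^c)$, all such $u,v$ are joined by a $D_h$-geodesic of length at most $\eps^{\chi_1}$ that stays in $B_{2\eps^{\chi_1/\chi_2}}(u)$. If $\eta$ is small and $|u|\ge\eps^\eta$, its $D$-length is at most $C\eps^{\chi_1-\xi|\alpha|\eta}$. If $|u|<\eps^\eta$, apply (i) to $\ol{B_{2\eps^\eta}}$.
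\end{proof}

In particular $\sigma(r)$ increases from $0$ to $\infty$, and $D$-geodesics exist. Our scale-free observables are
\begin{equation}\label{eq-Lambda}
\Lambda_r^+=\sup_{\sigma(r/2)\le s\le\sigma(r)}\frac{\mu(\cB_s)}{s^d},\qquad
\Lambda_r^-=\sup_{\sigma(r/2)\le s\le\sigma(r)}\frac{s^d}{\mu(\cB_s)} .
\end{equation}
They are determined by $\Phi|_{B_r}$ modulo additive constant, so their laws do not depend on $r$.

\subsection{Nets}\label{sec-nets}
Let $Z\subset\C$ be a finite set with a distinguished root. Define increasing sets $Z_n\subset Z$, $n\in\Z$, as follows. For very negative $n$, the set $Z_n$ consists of the root. In general, $Z_n\supset Z_{n-1}$ is a maximal subset of $Z$ whose points are at mutual distance at least $2^{-n}$. Here and below, choices are made according to a fixed ordering of $Z$. Every point of $Z$ is at distance less than $2^{-n}$ from $Z_n$. The \emph{birth level} of a non-root point $z$ is $b(z)=\min\{n:z\in Z_n\}$.

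Call a pair $(x,n)\in\C\times\Z$ \emph{$M$-crowded} if $B_{M2^{-n}}(x)$ contains two points of $Z$ at distance at least $2^{-n}/M$. The next lemma is a version of the linear bound for well-separated pair decompositions \cite{CK}.

\begin{Lem}\label{lem-count}
Let $M\ge1$. Consider a family of pairs $(x,n)$ in which, for each $n$, the points $x$ are at mutual distance at least $2^{-n}$. At most $C_M|Z|$ of these pairs are $M$-crowded.
\end{Lem}

\begin{proof}
Let $(x,n)$ be $M$-crowded, and put $m=n+\lceil\log_2(2M)\rceil$. The two points in the definition are at distance less than $2^{-m}$ from two distinct points $z,z'\in Z_m$. Let $z$ be the one born later. Both lie in $Z_{b(z)}$, so
\[
2^{-m}\le2^{-b(z)}\le|z-z'|\le(2M+1)2^{-n}.
\]
Thus $|n-b(z)|\le C_M$ and $|x-z|\le C_M2^{-n}$. Each $z\in Z$ arises in this way from boundedly many pairs.
\end{proof}

\section{Upper tail}\label{sec-upper}

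This section proves the following moment bound.

\begin{Prop}\label{prop-up}
For all $k\ge1$ we have $\E[(\Lambda_1^+)^k]\le C^kk!$. Consequently $\P[\Lambda_1^+>t]\le Ce^{-ct}$.
\end{Prop}

\paragraph*{Idea of the proof.} In the $k$th moment, each of the $k$ points carries a charge $\gamma$. If $z\in\cB_s$, any annulus separating $z$ from $0$ has crossing distance $L\le s$. We may therefore replace $s^{-d}$ by $L^{-\gamma/\xi}$, which acts as a charge $-\gamma$ on the annulus. If an isolated cluster is left with total charge $\theta$, each dyadic scale on which it is isolated contributes a factor $2^{2-\theta Q+\theta^2/2}$. Since
\begin{equation}\label{eq-theta}
\theta Q-\tfrac12\theta^2-2=\tfrac12(\theta-\gamma)(4/\gamma-\theta),
\end{equation}
this factor is less than $1$ for $\theta$ slightly larger than $\gamma$. We will arrange for every cluster to have such a charge, using only disjoint annuli.

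\subsection{Hierarchical structure of a configuration}
Fix distinct points $z_1,\dots,z_k\in B_{1/2}\setminus\{0\}$. Form the nets of $Z=\{0,z_1,\dots,z_k\}$ with root $0$. Then $Z_1=\{0\}$, and we set $b(0)=1$. For $z\ne0$ choose a \emph{parent} $\mathsf p(z)\in Z_{b(z)-1}$ with $|z-\mathsf p(z)|<2^{1-b(z)}$. If $z$ has children, its \emph{last child} $z^*$ is one with the largest birth level, and we put $m(z)=b(z^*)$. If $z$ has no children, put $m(z)=b(z)$.

For $z\in Z$ and $n\ge b(z)$, define
\[
r_n=2^{-n-1},\qquad A(z,n)=\{w:r_{n+1}<|w-z|<r_n\}\subset\D .
\]
The pair $(z,n)$ is \emph{quiet} if no $w\in Z$ satisfies $2^{-n-3}\le|w-z|\le2^{-n}$, and \emph{busy} otherwise. Let $\ell(z)$ be the first $n\ge b(z)$ such that $(z,n)$ is quiet. Let $\nu(z)$ be the first $n\ge b(z)$ such that $\ol{B_{2^{-n}}(z)}\cap Z=\{z\}$. All pairs $(z,n)$ with $n\ge\nu(z)$ are quiet, so $\ell(z)\le\nu(z)$.

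\begin{Lem}\label{lem-quiet}
\begin{itemize}
\item[(i)] There are at most $Ck$ busy pairs.
\item[(ii)] The annuli $A(z,n)$ of quiet pairs are disjoint.
\item[(iii)] We have $m(z)\le\nu(z)$, and $(z,n)$ is busy for $m(z)\le n<\nu(z)$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Busy pairs are $8$-crowded, so Lemma~\ref{lem-count} applies.

(ii) Let $(z,n)$ and $(z',n')$ be quiet, with $z\ne z'$ and $n\le n'$. If $|z-z'|>2^{-n}$, the disks $B_{r_n}(z)$ and $B_{r_{n'}}(z')$ are disjoint. Otherwise $|z-z'|<2^{-n-3}$. Both points lie in $Z_{n'}$, so $r_{n'}\le|z-z'|/2$, and hence $B_{r_{n'}}(z')\subset B_{r_{n+1}}(z)$.

(iii) If $z$ has children, then $2^{-\nu(z)}<|z^*-z|<2^{1-m(z)}$, which gives the first claim. Now let $(z,n)$ be quiet with $n<\nu(z)$. Then $B_{2^{-n-3}}(z)$ contains points of $Z\setminus\{z\}$. Let $w$ be one with the least birth level. Since $z\in Z_n$, we have $b(w)>n+3$. So $\mathsf p(w)$ lies in $B_{2^{-n-2}}(z)$, and by quietness it lies in $B_{2^{-n-3}}(z)$. It is born before $w$, so it equals $z$. Thus $m(z)>n$.
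\end{proof}

\subsection{The moment bound}

\begin{proof}[Proof of Proposition~\ref{prop-up}]
We bound $\Lambda^+_{1/2}$, which has the same law as $\Lambda_1^+$. By \eqref{eq-theta} we can fix $\eps\in(0,\gamma)$, $p>1$ and $\delta>0$ such that
\begin{equation}\label{eq-choice}
(\gamma+\eps)Q-\tfrac p2(\gamma+\eps)^2\ge2+\delta,\qquad \eps(Q-\alpha)-\tfrac p2\eps^2\ge\delta .
\end{equation}

\smallskip\noindent\textbf{Step 1: replacing the radius by crossing distances.}
For a configuration as above and $z\in Z$, let $L_z$ be the $D$-crossing distance of $A(z,\ell(z))$, and let
\[
\beta_z=\gamma1_{\{z\ne0\}}+\eps1_{\{z\text{ has a child}\}}-\eps1_{\{z\text{ is a last child}\}} .
\]
Then $\beta_z\ge0$ and $\sum_z\beta_z=k\gamma$.

Suppose that $\sigma(1/4)\le s\le\sigma(1/2)$ and $z_1,\dots,z_k\in\cB_s\subset B_{1/2}$. For $z\ne0$ we have $|z|\ge2^{-b(z)}\ge2r_{\ell(z)}$. So $A(z,\ell(z))$ separates $z$ from $0$, and $L_z\le s$. Also $A(0,\ell(0))\subset B_{1/4}$, so $L_0\le\sigma(1/4)\le s$. As $d=\gamma/\xi$, it follows that
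\[
(\Lambda^+_{1/2})^k\le\int_{(B_{1/2})^k}\prod_{z\in Z}L_z^{-\beta_z/\xi}\,\mu(dz_1)\cdots\mu(dz_k).
\]

For $z\ne0$ put $\rho_z=r_{\nu(z)+1}$. The annuli $A(z,n)$ with $n>\nu(z)$ are quiet and their union is dense in $B_{\rho_z}(z)$. By Lemma~\ref{lem-quiet}(ii), these disks are disjoint from each other and from all the annuli $A(w,\ell(w))$. In $\D$ we have $G(z,w)=-\log|z-w|$, and outside $B_{\rho_z}(z)$ this equals the covariance of $h(w)$ with $h_{\rho_z}(z)$. So \eqref{eq-palm} and the Cameron--Martin formula allow us to replace $\mu(dz)$, inside the expectation, by
\[
|z|^{-\alpha\gamma}\rho_z^{\gamma^2/2}e^{\gamma h_{\rho_z}(z)}\,dz=\rho_z^{-2}e^{\gamma X(z,\rho_z)}\,dz .
\]
Write $X_n(z)=X(z,r_n)$ and $L_z=e^{\xi X_{\ell(z)}(z)}Y_z$. We obtain
\begin{equation}\label{eq-moment}
\E[(\Lambda_{1/2}^+)^k]\le\int_{(B_{1/2})^k}\prod_{z\ne0}\rho_z^{-2}\;\E\Big[e^H\prod_{z\in Z}Y_z^{-\beta_z/\xi}\Big]\,dz_1\cdots dz_k,
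\end{equation}
where
\[
H=\gamma\sum_{z\ne0}\big(X_{\nu(z)+1}(z)-X_{\ell(z)}(z)\big)+\eps\sum_{z\text{ has a child}}\big(X_{\ell(z^*)}(z^*)-X_{\ell(z)}(z)\big).
\]

\smallskip\noindent\textbf{Step 2: decomposing $H$.}
Write each term of the second sum as
\[
\big[X_{\ell(z^*)}(z^*)-X_{b(z^*)}(z^*)\big]+\big[X_{b(z^*)}(z^*)-X_{b(z^*)}(z)\big]+\big[X_{m(z)}(z)-X_{\ell(z)}(z)\big].
\]
We call the middle bracket a horizontal increment and attach it to the pair $(z^*,b(z^*))$. Expand all the other differences in $H$ in the vertical increments $I(z,n)=X_{n+1}(z)-X_n(z)$. Let $\mathcal Q$ be the set of quiet pairs $(z,n)$ with $n<m(z)$. Such a pair has $\ell(z)\le n<m(z)\le\nu(z)$, so
\[
H=H_{\mathcal Q}+H',\qquad H_{\mathcal Q}=\sum_{(z,n)\in\mathcal Q}\big(\gamma1_{\{z\ne0\}}+\eps\big)I(z,n).
\]
By Lemma~\ref{lem-quiet}(iii), the remainder $H'$ involves only horizontal increments, vertical increments at busy pairs, and the increments $I(z,\nu(z))$. It thus has at most $Ck$ terms, with bounded coefficients, and at most two terms are attached to any one pair.

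\smallskip\noindent\textbf{Step 3: estimating the three factors.}
The increments $I(z,n)$ at quiet pairs are Dirichlet inner products of the field with functions whose gradients are supported on the disjoint annuli $A(z,n)$. Hence they are independent Gaussians of variance $\log2$. Their mean is $-Q\log2$ if $z\ne0$, and $-(Q-\alpha)\log2$ if $z=0$. By \eqref{eq-choice} and Lemma~\ref{lem-quiet}(i),
\begin{equation}\label{eq-HQ}
\|e^{H_{\mathcal Q}}\|_p\le C^k\prod_{z\ne0}4^{-(m(z)-b(z))}\prod_{z\in Z}2^{-\delta(m(z)-b(z))}.
\end{equation}

Each term of $H'$ has bounded mean. A term attached to $(z,n)$ is a difference of averages over two circles of radius comparable to $2^{-n}$ inside $B_{2^{2-n}}(z)$. By the trace and Poincar\'e inequalities, the same difference for a smooth function $g$ is at most $C2^n\int_{B_{2^{2-n}}(z)}|\nabla g|$ in absolute value. Let
\[
\omega=\sum2^n1_{B_{2^{2-n}}(z)},
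\]
where the sum runs over the pairs occurring in $H'$. For each $n$ these disks have bounded overlap, because their centers lie in $Z_n$. So at every point the sum is comparable to its largest term, and $\int\omega^2\le C\sum4^n|B_{2^{2-n}}|\le Ck$. By \eqref{eq-var} and Cauchy--Schwarz, $\Var H'\le Ck$. Therefore $\|e^{H'}\|_q\le C_q^k$ for every $q$.

The function $\alpha\log|\cdot|$ has bounded oscillation on each $A(z,\ell(z))$. So $Y_z$ is within a constant factor of its counterpart for $h$. That counterpart is determined by $h|_{A(z,\ell(z))}$ modulo additive constant, and it has the law of the crossing distance of $\{1/2<|w|<1\}$. By (E1) and Lemma~\ref{lem-dec}, $\|\prod_zY_z^{-\beta_z/\xi}\|_q\le C_q^k$ for every $q$.

Finally, Lemma~\ref{lem-quiet}(i) and (iii) give $\prod_{z\ne0}\rho_z^{-2}\le C^k\prod_{z\ne0}4^{m(z)}$. By H\"older's inequality with exponents $p,q,q$ and \eqref{eq-HQ}, the integrand in \eqref{eq-moment} is at most
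\[
C^k\prod_{z\ne0}4^{b(z)}\prod_{z\in Z}2^{-\delta(m(z)-b(z))}.
\]

\smallskip\noindent\textbf{Step 4: summing over trees.}
View $\mathsf p$ and $b$ as functions of the indices $1,\dots,k$. The configurations with given $(\mathsf p,b)$ have Lebesgue measure at most $\prod_{z\ne0}\pi4^{1-b(z)}$, as one sees by integrating out leaves first. Order siblings by birth level. Then $(\mathsf p,b)$ is determined by the following data:
\begin{itemize}
\item a plane tree with $k+1$ vertices (at most $4^k$ choices);
\item a labeling of its non-root vertices ($k!$ choices);
\item for each $z\ne0$, the difference $g_z\ge0$ between $b(z)$ and the birth level of the preceding sibling, or of the parent if there is no such sibling.
\end{itemize}
Since $\sum_{z\ne0}g_z=\sum_{z\in Z}(m(z)-b(z))$, the right side of \eqref{eq-moment} is at most $C^k4^kk!\,(1-2^{-\delta})^{-k}$.
\end{proof}

\section{Lower tail}\label{sec-lower}

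We now prove the counterpart of Proposition~\ref{prop-up} for small volumes.

\begin{Prop}\label{prop-low}
For all $t\ge1$ we have $\P[\Lambda_1^->t^{d-1}]\le Ce^{-ct}$.
\end{Prop}

\paragraph*{Idea of the proof.} Take a geodesic of length about $s$. The dyadic squares in which it spends time more than about $s/n$ form a tree with at least $n/4$ vertices. A geodesic cannot be shortened, so an annulus around such a square has diameter at least of order $s/n$, unless it is near an endpoint. A positive fraction of these annuli are disjoint, and most of those have volume at least of order $(s/n)^d$.

\subsection{Disjoint annuli in a tree of squares}
We use the half-open dyadic subsquares $S$ of $[-1,1)^2$, with side $|S|$ and center $v_S$. A \emph{tree} is a finite nonempty set of squares that is closed under taking ancestors. There are at most $16^N$ trees with $N$ elements. Put
\[
U_S=\{|S|<|w-v_S|<4|S|\},\qquad A_S=\{2|S|\le|w-v_S|\le3|S|\}.
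\]

\begin{Lem}\label{lem-select}
There is $c_0>0$ such that every tree $\cT$ has a subset $\cF=\cF(\cT)$ with $|\cF|\ge c_0|\cT|$ for which the annuli $U_S$, $S\in\cF$, are disjoint.
\end{Lem}

\begin{proof}
Go through $\cT$ in order of increasing size, and put $S$ in $\cF$ if $U_S$ is disjoint from the annuli already chosen. For every $S\in\cT$ there is then $S'\in\cF$ with $|S'|\le|S|$ and $U_{S'}\cap U_S\ne\emptyset$. In particular $|v_{S'}-v_S|\le8|S|$.

Say that $S$ is \emph{matched} if some $R\in\cF$ has $|S|/100\le|R|\le|S|$ and $|v_R-v_S|\le20|S|$. At most $C|\cF|$ squares are matched.

Suppose that $S\in\cT$ is not matched. Then $|S'|<|S|/100$. Let $T\in\cT$ be the ancestor of $S'$ with $|T|=|S|$, so that $|v_T-v_{S'}|\le|S|/\sqrt2$. The square $T'\in\cF$ associated with $T$ satisfies $|v_{T'}-v_S|\le17|S|$, and therefore $|T'|<|S|/100$. Since $U_{T'}$ meets $U_T$, we get $|v_{T'}-v_T|\ge0.96|S|$, and so $|v_{T'}-v_{S'}|\ge|S|/4$. Thus $(v_S,\log_2(1/|S|))$ is $20$-crowded for the set of centers of $\cF$. By Lemma~\ref{lem-count}, there are at most $C|\cF|$ such squares $S$.
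\end{proof}

\subsection{Volume along a geodesic}

\begin{proof}[Proof of Proposition~\ref{prop-low}]
Let $n$ be a large integer. It suffices to show that $\Lambda_1^-\le Cn^{d-1}$ with probability at least $1-Ce^{-cn}$.

\smallskip\noindent\textbf{Step 1: good squares.}
Call $S$ \emph{$K$-good} for a given field if the diameter $\Delta_S$ of $A_S$, in the internal metric of $U_S$, satisfies
\begin{equation}\label{eq-good}
\Delta_S\le K\cdot(\text{crossing distance of }A_S),\qquad(\text{volume of }A_S)\ge K^{-1}\Delta_S^d .
\end{equation}
For the field $h$, this event is determined by $h|_{U_S}$ modulo additive constant. It fails with a probability $q(K)$ that does not depend on $S$ and tends to $0$ as $K\to\infty$. Fix $K$ with $32\,q(K)^{c_0/10}\le e^{-1}$. By Lemmas~\ref{lem-dec} and~\ref{lem-select} and a union bound over trees, the following holds with probability at least $1-Ce^{-n/4}$:
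\begin{equation}\label{eq-peierls}
\text{for every tree with $|\cT|\ge n/4$, at least $c_0n/8$ squares of $\cF(\cT)$ are $K$-good for $h$.}
\end{equation}
If $0\notin B_{5|S|}(v_S)$, then $|w|$ varies by a factor of at most $9$ on $U_S$. In that case a square that is $K$-good for $h$ is $K'$-good for $\Phi$, with $K'=9^{\gamma|\alpha|}K$.

Let $m=\lfloor\eta n\rfloor$, where $\eta>0$ is a small constant chosen below. By Lemma~\ref{lem-basic}, with probability at least $1-Ce^{-cn}$ we also have
\begin{equation}\label{eq-depth}
\sigma(1/2)\ge2^{-\chi m/2},\qquad D(u,v)\le2^{-\chi m}\ \text{ for all }u,v\in\ol\D\text{ with }|u-v|\le2^{-m}.
\end{equation}
The rest of the argument is deterministic on the event that \eqref{eq-peierls} and \eqref{eq-depth} hold.

\smallskip\noindent\textbf{Step 2: the tree of a geodesic.}
Let $s\in[\sigma(1/2),\sigma(1)]$ and $s'=s/(K'+2)$. Let $P$ be the initial segment of length $s'$ of a $D$-geodesic from $0$ to $\partial\D$, parametrized by length. Let $\tau(S)$ be the time that $P$ spends in $S$, and put
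\[
\cT=\{S:\tau(S)>s'/n\}.
\]
Since $P$ is a geodesic, $\tau(S)$ is at most the $D$-diameter of $S\cap\D$. For large $n$ we have $s'/n>2^{-\chi m}$. So by \eqref{eq-depth}, every square of $\cT$ has side at least $2^{-m}$. Hence $\cT$ is a tree with at most $m+2$ levels.

The children of squares of $\cT$ that are not in $\cT$ partition $[-1,1)^2$. There are at most $4|\cT|$ of them, and each has $\tau\le s'/n$. Therefore $|\cT|\ge n/4$.

\smallskip\noindent\textbf{Step 3: adding up volumes.}
Discard the squares $S\in\cT$ for which $B_{5|S|}(v_S)$ contains an endpoint of $P$. There are at most $C(m+2)$ of them, which is at most $c_0n/16$ if $\eta$ is small. By \eqref{eq-peierls}, at least $c_0n/16$ of the remaining squares lie in $\cF(\cT)$ and are $K'$-good for $\Phi$.

Let $S$ be one of them. The path $P$ crosses $A_S$ before its first visit to $S$ and again after its last visit. Since $P$ is a geodesic, $\Delta_S\ge\tau(S)>s'/n$. The crossing distance of $A_S$ is at most $s'$, so $\Delta_S\le K's'$ and hence $A_S\subset\cB_s$. These annuli are disjoint, and \eqref{eq-good} gives
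\[
\mu(\cB_s)\ge\frac{c_0n}{16K'}\Big(\frac{s'}n\Big)^d=c\,n^{1-d}s^d .\qedhere
\]
\end{proof}

\section{Balls of fixed radius}\label{sec-fixed}

\subsection{Upper bounds on the probabilities}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm-tails}]
Let $J_n$ be the event $\{\sigma(2^{-n-1})\le s\le\sigma(2^{-n})\}$. These events, for $n\in\Z$, cover the probability space. By Propositions~\ref{prop-up} and~\ref{prop-low}, it suffices to prove that for either sign and all $\lambda$,
\begin{equation}\label{eq-transfer}
\sum_{n\in\Z}\P[J_n\cap\{\Lambda^\pm_{2^{-n}}\ge\lambda\}]\le C\,\P[\Lambda_1^\pm\ge\lambda]^{1/2}.
\end{equation}
For $n<0$, Lemma~\ref{lem-basic}(ii) and $s\le1$ give $\P[J_n]\le C2^{-c|n|}$. Cauchy--Schwarz then bounds these terms.

For $n\ge0$, let $\sigma'$ be the function $\sigma$ of the field $\Phi^{2^{-n}}$. The event $J_n$ says that $\xi X(0,2^{-n})$ lies in the interval $[\log s-\log\sigma'(1),\ \log s-\log\sigma'(1/2)]$. This interval and $\Lambda^\pm_{2^{-n}}$ are functions of $\Phi^{2^{-n}}|_\D$, which is independent of $X(0,2^{-n})$ and has a law that does not depend on $n$. The sequence $\xi X(0,2^{-n})$ is a Gaussian random walk with negative drift, so its expected number of visits to an interval $I$ is at most $C(1+|I|)$. The terms with $n\ge0$ therefore sum to at most
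\[
C\,\E\Big[1_{\{\Lambda_1^\pm\ge\lambda\}}\Big(1+\log\frac{\sigma(1)}{\sigma(1/2)}\Big)\Big].
\]
Lemma~\ref{lem-basic} and Cauchy--Schwarz complete the proof of \eqref{eq-transfer}.
\end{proof}

\subsection{Negatively curved disks and thin tubes}
The events in the next two lemmas are determined by $\Phi|_\D$.

\begin{Lem}\label{lem-disk}
There is a constant $K$ such that for all large $n$, with $s_n^+=Kn^{-\xi Q}$,
\[
\P\Big[\mu\big(\cB_{s_n^+}(0;D^\D)\setminus\ol{B_{1/2}}\big)\ge c\,n\,(s_n^+)^d\Big]\ge e^{-Cn}.
\]
\end{Lem}

\begin{proof}
Recall \eqref{eq-markov}. Obtain $\fh'$ from $\fh$ by multiplying $\zeta_m$ by $\sqrt{m/n}$ for each $m\le n$. Set
\[
f(z)=-(Q+1)\log\big(1+n(1-|z|)\big),\qquad h'=\mathring h+\fh'+f,\qquad\Phi'=h'-\alpha\log|\cdot| .
\]
The function $f$ vanishes on $\partial\D$ and $\|f\|_\nabla^2\le Cn$. The relative entropy of the law of $h'$ with respect to that of $h|_\D$ is
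\[
\mathsf H=\tfrac12\|f\|_\nabla^2+\sum_{m\le n}\Big(\frac mn-1-\log\frac mn\Big)\le Cn .
\]
By the entropy inequality, an event of probability at least $1/2$ for $h'$ has probability at least $e^{-2(\mathsf H+\log2)}$ for $h$. So it suffices to show that the event in the lemma has probability at least $1/2$ for $\Phi'$.

Let $y=1-|z|\in[1/n,1/2]$. We have
\[
h'=\big(h-h_{y/2}(z)\big)+\mathring h_{y/2}(z)-\big(\fh-\fh(z)\big)+\fh'+f .
\]
The variance of $\mathring h_{y/2}(z)$ is at most $\log4$. For $w\in B_{3y/4}(z)$,
\[
\Var\big(\fh(w)-\fh(z)\big)=\log\frac{|1-z\bar w|^2}{(1-|z|^2)(1-|w|^2)}\le C,\qquad\Var\fh'(w)\le\frac1n\sum_{m\ge1}|w|^{2m}\le4 .
\]
By the mean value property, it follows that on $B_{y/2}(z)$,
\[
\Phi'=h-h_{y/2}(z)-(Q+1)\log(ny)+R,
\]
where every exponential moment of $\sup|R|$ is bounded uniformly in $z$ and $n$. By scaling, (E2) and Cauchy--Schwarz,
\begin{equation}\label{eq-whitney}
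\E\diam\big(\ol{B_{y/4}(z)};D^\D_{\Phi'}\big)\le Cy^{\xi Q}(ny)^{-\xi(Q+1)}=Cn^{-\xi Q}(ny)^{-\xi}.
\end{equation}
Taking $y=1/n$, we also see that the variables $n^{-\gamma Q}/\mu_{\Phi'}(B_{1/(4n)}(z))$ are tight. On $B_{3/4}$ we have $\Phi'=\Phi+(\fh'-\fh)+f$ and $f\le-(Q+1)\log(n/4)$. So the variables $n^{\xi Q}\diam(\ol{B_{1/2}};D^\D_{\Phi'})$ are tight as well.

Consider the $n$ disjoint disks of radius $1/(4n)$ centered at $(1-1/n)e^{2\pi ij/n}$, $1\le j\le n$. Join each of them to $\ol{B_{1/2}}$ by the radial chain of disks in \eqref{eq-whitney} with $y=(5/4)^a/n\le1/2$, $a=0,1,\dots$. The expected diameters along a chain sum to at most $Cn^{-\xi Q}$. Hence, for large $K$, each of the $n$ disks has probability at least $3/4$ of lying in $\cB_{s_n^+}(0;D_{\Phi'}^\D)$ and having volume at least $K^{-1}n^{-\gamma Q}$. By Markov's inequality, with probability at least $1/2$ this holds for at least half of them. Their total volume is then at least $\frac12K^{-1-d}\,n\,(s_n^+)^d$.
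\end{proof}

\begin{Lem}\label{lem-tube}
There is $c>0$ such that for all $n\ge1$, with $s_n^-=cn$,
\[
\P\big[\sigma(1)\ge s_n^-\text{ and }\mu(\D)\le Cn\big]\ge e^{-Cn}.
\]
\end{Lem}

\begin{proof}
Let $\mathcal R$ be the event that $|W_t|\le1$ for $0\le t\le n$ and $W_t\le2-\frac12(Q-\alpha)(t-n)$ for $t\ge n$. It has probability at least $e^{-C_0n}$. Since $W$ is independent of $h-h_{|\cdot|}(0)$,
\[
\E[\mu(\D)\mid W]=2\pi\int_0^\infty e^{\gamma W_t}\,dt,
\]
which is at most $Cn$ on $\mathcal R$. So $\P[\mathcal R\cap\{\mu(\D)\le2Cn\}]\ge\frac12e^{-C_0n}$.

Write the crossing distance of $\{e^{-j-1}<|z|<e^{-j}\}$ as $e^{\xi W_j}Y_j$, for $0\le j<n$. The $Y_j$ are positive and identically distributed. By Lemma~\ref{lem-dec} we can choose $K$, independent of $n$, so that the probability that at least half of them are below $1/K$ is at most $\frac14e^{-C_0n}$. On $\mathcal R$ and outside this event, $\sigma(1)\ge\sum_je^{\xi W_j}Y_j\ge e^{-\xi}n/(2K)$.
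\end{proof}

The lower bounds in Theorem~\ref{thm-tails} follow from the next statement, with $n$ a large constant multiple of $t$.

\begin{Cor}\label{cor-fixed}
For all large $n$ and all $s\in(0,1]$, each of the events
\[
E^+(s,n)=\big\{\mu(\cB_s(0;D^{B_{1/n}}))\ge c\,n\,s^d\big\},\qquad
E^-(s,n)=\big\{\sigma(1/n)\ge s,\ \mu(\cB_s)\le Cn^{1-d}s^d\big\}
\]
has probability at least $e^{-Cn}$.
\end{Cor}

\begin{proof}
Let $x=\xi^{-1}\log(s/s_n^\pm)$, so that $x\le C\log n$. Put $I=[x-2,x]$ for the sign $+$ and $I=[x,x+2]$ for the sign $-$. Let $T$ be the first integer $j\ge\log n$ with $W_j\in I$.

With probability at least $n^{-C}$ we have $W_{\lceil\log n\rceil}\ge x+2$. The process $W$ then hits the midpoint of $I$, and with probability at least $c$ it is still in $I$ at the next integer time. So $\P[T<\infty]\ge n^{-C}$. Given $T=j$, the field $\Phi^{e^{-j}}|_\D$ has the law of $\Phi|_\D$. If it satisfies the event of Lemma~\ref{lem-disk} or Lemma~\ref{lem-tube}, respectively, then $E^\pm(s,n)$ holds by scaling.
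\end{proof}

\section{Applications}\label{sec-app}

In this section we write $\cB_s(z)=\cB_s(z;D_h)$.

\subsection{Uniform volume estimates}

\begin{proof}[Proof of Theorem~\ref{thm-unif}]
We take $\alpha=0$. It is enough to treat a fixed disk $U$, with constants $c,C$ that do not depend on $U$.

\smallskip\noindent\textbf{Step 1: bounds for all balls.}
Define $\Lambda_r^\pm(w)$ as in \eqref{eq-Lambda}, with center $w$ in place of $0$. Its law is that of $\Lambda_1^\pm$. There are $O(m4^m)$ pairs $(w,r)$ with $w\in2^{-m}\Z^2$ within distance $1$ of $U$ and $r\in\{1,\frac12,\dots,2^{-m}\}$. By Propositions~\ref{prop-up} and~\ref{prop-low} and the Borel--Cantelli lemma, almost surely for all large $m$, all these pairs satisfy
\[
\Lambda_r^+(w)\le Cm,\qquad\Lambda_r^-(w)\le Cm^{d-1}.
\]
Take $m=\lceil C'\log(1/s)\rceil$, where $C'$ is a large constant. By (E3), for all small $s$, every $z\in U$ has a grid point $w$ such that
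\[
D_h(z,w)<s/2,\qquad D_h(w,\partial B_{2^{-m}}(w))\le s/2,\qquad D_h(w,\partial B_1(w))\ge2s .
\]
Then $\cB_{s/2}(w)\subset\cB_s(z)\subset\cB_{2s}(w)$, and each of the radii $s/2$ and $2s$ is covered by one of the variables $\Lambda^\pm_r(w)$. Hence $cm^{1-d}s^d\le\mu_h(\cB_s(z))\le Cms^d$.

\smallskip\noindent\textbf{Step 2: existence of exceptional balls.}
Let $\rho=s^{1/(\xi(Q+3))}$. Choose disjoint disks $B_\rho(z_i)\subset U\setminus\partial\D$, whose number is of order $\rho^{-2}$. Let $n=\lfloor\eta\log(1/\rho)\rfloor$, with $\eta$ so small that the probabilities in Corollary~\ref{cor-fixed} are at least $\rho$. By the Markov property,
\[
h(z_i+\rho\,\cdot)|_\D=h_\rho(z_i)+\mathring h^i+\fh^i .
\]
Here the $\mathring h^i$ are independent zero-boundary GFFs, independent of all the other terms, and each $\fh^i$ has the law of $\fh$. Let $\tilde\fh^i$ be independent copies of $\fh$, independent of $h$. Then the fields $\tilde h^i=\mathring h^i+\tilde\fh^i$ are independent copies of $h|_\D$. They are independent of the scale factors $a_i=\rho^{\xi Q}e^{\xi h_\rho(z_i)}$.

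Since $\fh(0)=0$, we have $\sup_{B_{1/n}}|\fh|\le\frac Cn\sup_{B_{1/2}}|\fh|$, which exceeds $1$ with probability at most $Ce^{-cn^2}$. Also $\P[h_\rho(z_i)<-3\log(1/\rho)]=O(\rho^4)$. So with probability $1-O(\rho^2)$, for every $i$,
\[
a_i\ge s\qquad\text{and}\qquad\sup_{B_{1/n}}|\fh^i-\tilde\fh^i|\le2 .
\]
Condition on the $a_i$ and suppose that they are all at least $s$. Except with probability $O(\rho^2)$, some $\tilde h^i$ satisfies $E^+(s/a_i,n)$ and some $\tilde h^j$ satisfies $E^-(s/a_j,n)$. Indeed, there are of order $\rho^{-2}$ independent trials, each with success probability at least $\rho$. Weyl scaling then gives
\[
\mu_h(\cB_{e^{2\xi}s}(z_i))\ge c\,n\,s^d,\qquad\mu_h(\cB_{e^{-2\xi}s}(z_j))\le Cn^{1-d}s^d .
\]
Since $n\asymp\log(1/s)$, the Borel--Cantelli lemma along dyadic $s$ and monotonicity in $s$ finish the proof.
\end{proof}

\subsection{The Hausdorff measure}
We follow the classical scheme of comparing upper densities with Hausdorff measures \cite{RT}, which Le Gall \cite{LG} used for the Brownian sphere. We first study a $\mu_h$-typical point.

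In this subsection $\alpha=\gamma$. Seen from $z$, the field $h+\gamma G(z,\cdot)$ in \eqref{eq-palm} has the form $\Phi+g$, where $\Phi$ has the law used above and
\[
g(w)=h_1(z)+\gamma\log|z|_++\gamma\log|z+w|_+ .
\]
The function $g$ is continuous, and its oscillation on $\D$ is at most $2\gamma$. The value $g(0)$ is Gaussian, with mean and variance bounded locally uniformly in $z$.

\begin{Lem}\label{lem-typical}
There are constants $c_1,C_1>0$ with the following properties.
\begin{itemize}
\item[(i)] Almost surely, $\limsup_{s\to0}\mu_h(\cB_s(z))/\varphi(s)\le C_1$ for $\mu_h$-almost every $z$.
\item[(ii)] Let $N_j$ be the set of $z$ such that $\mu_h(\cB_s(z))<c_1\varphi(s)$ for all $s\in[e^{-j^2},e^{-j}]$. For every bounded open $U$, we have $\E[\mu_h(N_j\cap U)]\le C_U\exp(-j^{1/4}/5)$ for all large $j$.
\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{eq-palm} with $k=1$, it suffices to prove the corresponding statements for balls around $0$ for the field $\Phi+g$.

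(i) Apply \eqref{eq-up} with $s=e^{-j}$ and $t=C\log j$. The Borel--Cantelli lemma and monotonicity bound the $\limsup$ for $\Phi$. By Weyl scaling, and because $\varphi(\lambda s)/\varphi(s)\to\lambda^d$ as $s\to0$, adding a continuous function does not change it.

(ii) Let $n=\lfloor\eta\log j\rfloor$, with $\eta$ so small that the probability in Lemma~\ref{lem-disk} is at least $j^{-1/4}$. Put $\delta=e^{-j}$ and $\mathcal A=\{\delta<|w|<1\}$. Let $E$ be the event that
\[
\mu\big\{w\in\D\setminus\ol{B_{1/2}}:D^{\mathcal A}(w,\partial B_{2\delta})<s_n^+\big\}\ge c\,n\,(s_n^+)^d .
\]
It contains the event of Lemma~\ref{lem-disk}. The event that $\Phi^{\delta^i}$ satisfies $E$ is determined by $\Phi|_{\delta^i\mathcal A}$ modulo additive constant, and the annuli $\delta^i\mathcal A$ are disjoint. By Lemma~\ref{lem-dec}, the probability that it fails for every integer $i\in[\sqrt j,2\sqrt j]$ is at most $(1-j^{-1/4})^{(\sqrt j-1)/5}\le C\exp(-j^{1/4}/5)$.

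By Lemma~\ref{lem-basic}(i) and Gaussian tail bounds, the following hold for all these $i$, except with probability $C_Ue^{-cj}$:
\begin{itemize}
\item for the field $\Phi^{\delta^i}$, the diameter of $\ol{B_{2\delta}}$ in the internal metric of $\D$ is at most $s_n^+$;
\item $\frac12(Q-\gamma)ij\le-W_{ij}\le2(Q-\gamma)ij$;
\item $|g(0)|\le j$.
\end{itemize}
Take $i$ such that $\Phi^{\delta^i}$ satisfies $E$, and set $s=2s_n^+\exp(\xi W_{ij}+\xi\sup_\D g)$. Then $\log(1/s)\asymp j^{3/2}$, so $s\in[e^{-j^2},e^{-j}]$ for large $j$. By scaling, the ball of radius $s$ for $\Phi+g$ has volume at least $c\,n\,s^d\ge c_1\varphi(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-haus}]
\textbf{Step 1: lower bound.}
Let $A$ be a Borel set. Let $A_\delta$ be the set of $z\in A$ such that $\mu_h(\cB_s(z))\le2C_1\varphi(s)$ for all $s\le\delta$. A set of diameter $s<\delta$ that meets $A_\delta$ has outer $\mu_h$-measure at most $2C_1\varphi(s)$. So $\cH^\varphi(A)\ge\mu_h(A_\delta)/(2C_1)$. Letting $\delta\to0$ and using Lemma~\ref{lem-typical}(i) gives $\cH^\varphi\ge c\mu_h$.

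\smallskip\noindent\textbf{Step 2: upper bound.}
Put $c_2=2^{-d}c_1$. Let $\mathcal G$ be the set of $z$ such that $\mu_h(\cB_s(z))\ge c_2\varphi(s)$ for arbitrarily small $s$. Let $O$ be a bounded open set. By the $5r$-covering lemma, there are disjoint, arbitrarily small balls of this kind inside $O$ whose fivefold enlargements cover $\mathcal G\cap O$. Hence $\cH^\varphi(\mathcal G\cap O)\le C\mu_h(O)$. By outer regularity, $\cH^\varphi(\mathcal G\cap A)\le C\mu_h(A)$ for all Borel sets $A$.

It remains to show that $\cH^\varphi(\C\setminus\mathcal G)=0$. This set is a countable union of sets of the form
\[
M=\{z\in B_R:\mu_h(\cB_s(z))<c_2\varphi(s)\text{ for all }s\le\delta\}.
\]
Let $j$ be large and $r=e^{-j^2}$. If $z\in M$, $w\in\cB_r(z)$ and $s\in[r,e^{-j}]$, then
\[
\mu_h(\cB_s(w))\le\mu_h(\cB_{2s}(z))<c_2\varphi(2s)\le c_1\varphi(s).
\]
Thus $\cB_r(z)\subset N_j\cap B_{R+1}$. Take a maximal subset of $M$ whose points are at mutual $D_h$-distance at least $2r$. The balls of radius $r$ around these points are disjoint, and by Theorem~\ref{thm-unif} each has volume at least $c\,r^dj^{2-2d}$. The balls of radius $2r$ cover $M$, and the sum of $\varphi$ over their diameters is at most
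\[
C\,j^{2d-2}(\log j)\,\mu_h(N_j\cap B_{R+1}).
\]
By Lemma~\ref{lem-typical}(ii), this tends to $0$ almost surely. So $\cH^\varphi(M)=0$, and altogether $c\mu_h\le\cH^\varphi\le C\mu_h$.

\smallskip\noindent\textbf{Step 3: the density is constant.}
For a field $\Psi$, let $\cH^\varphi_\Psi$ be the Hausdorff measure of $D_\Psi$, and put
\[
\kappa(\Psi)=\limsup_{m\to\infty}\frac{\cH^\varphi_\Psi(\ol{B_{2^{-m}}})}{\mu_\Psi(\ol{B_{2^{-m}}})}.
\]
This is measurable, because the Hausdorff measure of a compact set can be computed from finite covers by finite unions of rational disks.

Let $g$ be continuous. By Weyl scaling and $\varphi(\lambda s)/\varphi(s)\to\lambda^d$, adding $g$ to the field multiplies both the numerator and the denominator by $e^{\gamma g(0)+o(1)}$ as $m\to\infty$. So almost surely $\kappa(\Phi+g)=\kappa(\Phi)$ for all continuous $g$. Continuous functions are dense in the Cameron--Martin space of $h$. The zero--one law for Gaussian measures therefore shows that $\kappa(\Phi)$ almost surely equals a deterministic $\kappa\in[0,\infty]$.

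By \eqref{eq-palm}, almost surely $\kappa(h(z+\cdot))=\kappa$ for $\mu_h$-almost every $z$. By the Besicovitch differentiation theorem in the Euclidean plane, this quantity is the density of $\cH^\varphi$ with respect to $\mu_h$. Steps 1 and 2 show that $0<\kappa<\infty$ and $\cH^\varphi=\kappa\mu_h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKM} S.~Andres, N.~Kajino, K.~Kavvadias, and J.~Miller. Two-sided heat kernel bounds for $\sqrt{8/3}$-Liouville Brownian motion. arXiv:2507.13269.

\bibitem{AFS} M.~Ang, H.~Falconet, and X.~Sun. Volume of metric balls in Liouville quantum gravity. \emph{Electron. J. Probab.} 25, 2020. arXiv:2001.11467.

\bibitem{BP} N.~Berestycki and E.~Powell. Gaussian free field and Liouville quantum gravity. arXiv:2404.16642.

\bibitem{CK} P.~B. Callahan and S.~R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM} 42:67--90, 1995.

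\bibitem{CDP} W.-K. Chen, N.~Dafnis, and G.~Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280, 2015. arXiv:1306.2410.

\bibitem{DDDF} J.~Ding, J.~Dub\'edat, A.~Dunlap, and H.~Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 132:353--403, 2020.

\bibitem{DFGPS} J.~Dub\'edat, H.~Falconet, E.~Gwynne, J.~Pfeffer, and X.~Sun. Weak LQG metrics and Liouville first passage percolation. \emph{Probab. Theory Related Fields} 178:369--436, 2020.

\bibitem{DS} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185:333--393, 2011.

\bibitem{DW} T.~Duquesne and G.~Wang. Exceptionally small balls in stable trees. arXiv:1111.3465.

\bibitem{GRS} F.~Guerra, L.~Rosen, and B.~Simon. The $P(\phi)_2$ Euclidean quantum field theory as classical statistical mechanics. \emph{Ann. of Math.} 101:111--259, 1975.

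\bibitem{GM} E.~Gwynne and J.~Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223:213--333, 2021.

\bibitem{GP} E.~Gwynne and J.~Pfeffer. KPZ formulas for the Liouville quantum gravity metric. arXiv:1905.11790.

\bibitem{GS} E.~Gwynne and J.~Sung. The Minkowski content measure for the Liouville quantum gravity metric. \emph{Ann. Probab.} 52:658--712, 2024.

\bibitem{Kah} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9:105--150, 1985.

\bibitem{LG} J.-F. Le~Gall. The volume measure of the Brownian sphere is a Hausdorff measure. \emph{Electron. J. Probab.} 27, 2022. arXiv:2105.05615.

\bibitem{Pol} A.~M. Polyakov. Quantum geometry of bosonic strings. \emph{Phys. Lett. B} 103:207--210, 1981.

\bibitem{RT} C.~A. Rogers and S.~J. Taylor. Functions continuous and singular with respect to a Hausdorff measure. \emph{Mathematika} 8:1--31, 1961.

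\end{thebibliography}

\end{document}
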